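\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=27mm,tmargin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\noindent{\Large\bfseries The Majority Colouring Game on Forests}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} We show that three colours are enough for Alice to win the majority colouring game on every forest, which answers a question of Bosek, Grytczuk and Jak\'obczak. The bound is tight, and it remains true for list colourings.

\bigskip
\hrule

\section{Introduction}
\label{Intro}

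In the \emph{majority colouring game} on a finite graph $G$, Alice and Bob take turns to colour an uncoloured vertex from a common set of $k$ colours, with Alice starting. After each move, every coloured vertex $v$ must share its colour with at most $\frac12\deg(v)$ of its neighbours. Alice wins if the whole graph gets coloured, and Bob wins otherwise. The \emph{majority game chromatic number} $\mu_g(G)$ is the least $k$ for which Alice has a winning strategy. This game was introduced by Bosek, Grytczuk and Jak\'obczak~\cite{BGJ}, who observed that $\mu_g(T)\leq 4$ for every tree $T$, and asked whether $\mu_g(T)\leq 3$. Chawda, Nanoti and Sankarnarayanan~\cite{CNS} recently confirmed this for forests of maximum degree at most~4. Together with Srinivasan~\cite{CNSS}, they then confirmed it for 2-caterpillars, and for rooted trees whose leaves all have the same depth, provided this depth is at most~4. They also constructed trees on which Bob defeats several natural strategies. We answer the question in full.

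\begin{thm}
\label{Forests}
Every forest $F$ satisfies $\mu_g(F)\leq 3$. In fact, for every $k\geq 3$, Alice wins the majority colouring game on $F$ with $k$ colours, whichever player starts.
\end{thm}

Three colours are sometimes needed. Let $H$ be obtained from a path $uxv$ by attaching three leaves to $u$, three leaves to $v$, and one leaf $\ell$ to $x$. Let $T$ be the tree formed from two copies of $H$ by joining the two copies of $v$. Alice clearly loses on $T$ with one colour, so suppose that the colours are 1 and 2. Bob plays in the copy of $H$ that does not contain Alice's first move. He gives colour 1 to a leaf at $u$. Since a leaf cannot share its colour with its neighbour, $u$ can now only be coloured 2. If Alice does not colour $u$ immediately, then Bob gives colour 2 to another leaf at $u$ and wins. So she colours $u$ with 2. In the same way, Bob forces her to colour $v$ with 2. He then colours $\ell$ with 1. Now $x$ cannot be coloured 1 because of $\ell$, and it cannot be coloured 2 because two of its three neighbours are coloured 2. Hence $\mu_g(T)=3$.

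This example also shows where the difficulty lies. Call a coloured vertex \emph{full} if it cannot accept another neighbour of its own colour. A colour is unavailable at a vertex either because it is used on a full neighbour, or because it is used on too many neighbours. The strategy of \cite{CNS} deals with the first danger: whenever Bob creates a full vertex, Alice colours its parent, taking care not to create a full vertex with an uncoloured parent herself. But at a vertex of degree at least 5, these replies can accumulate and bring about the second danger. The activation strategy for colouring games (see \cite{FKKT,Kierstead}) prevents such accumulation, but it leaves some full vertices unattended. Our proof combines these two known ideas. Alice runs the activation strategy only through vertices of degree at least 4, and elsewhere follows the rule from \cite{CNS}. The new ingredient is a way of paying for the unattended full vertices. Each one that matters is charged to its grandparent, as if the grandparent had one more neighbour of its own colour.

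Section~\ref{Lists} states a stronger form of Theorem~\ref{Forests}, in which each vertex has its own list of colours and its own bound on the number of neighbours of its colour. Section~\ref{Good} describes the positions that Alice maintains, and how she chooses a colour. Section~\ref{Reply} describes how she chooses a vertex, and completes the proof.

The following results put Theorem~\ref{Forests} in context.

\begin{itemize}

\item Without an opponent, two colours suffice for every finite graph, by a theorem of Lov\'asz~\cite{Lovasz}. In contrast, $\mu_g$ is unbounded on bipartite graphs and on 2-degenerate graphs~\cite{BGJ}. Thus Theorem~\ref{Forests}, which concerns 1-degenerate graphs, has no analogue for larger degeneracy.

\item In the ordinary colouring game, adjacent vertices must get distinct colours. Faigle, Kern, Kierstead and Trotter~\cite{FKKT} proved that four colours suffice on trees, and Bodlaender~\cite{Bodlaender} showed that three do not. The upper bound holds for the game colouring number, which is at least $\mu_g$ for every graph~\cite{BGJ}. This is the source of the earlier bound $\mu_g(T)\leq 4$.

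\item In the $d$-relaxed colouring game, each vertex may have up to $d$ neighbours of its own colour. On trees, Alice wins with three colours if $d=1$, and with two colours if $d\geq 2$; see Chou, Wang and Zhu~\cite{CWZ} and He, Wu and Zhu~\cite{HWZ}. As explained in \cite{CNSS}, these strategies do not carry over to the majority game. One difference is that in the majority game a leaf is full as soon as it is coloured.

\item Chawda, Nanoti, Sankarnarayanan and Srinivasan~\cite{CNSS} proved that $\mu_g(G)\leq 3$ whenever $G$ is obtained from a graph by subdividing every edge at least once.

\end{itemize}

\section{Lists and Tolerances}
\label{Lists}

Let $F$ be a finite forest in which each vertex $v$ has a list $L(v)$ of three colours and an integer \emph{tolerance} $t(v)\geq 0$. Given a partial colouring of $F$ and a coloured vertex $v$, let $s(v)$ be the number of neighbours of $v$ that have the same colour as $v$. The partial colouring is \emph{valid} if $s(v)\leq t(v)$ for every coloured vertex $v$, and $v$ is \emph{full} if $s(v)=t(v)$. Giving colour $c$ to an uncoloured vertex $v$ preserves validity if and only if no full neighbour of $v$ has colour $c$, and at most $t(v)$ neighbours of $v$ have colour $c$.

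In the \emph{$(L,t)$-game}, Alice and Bob take turns to colour an uncoloured vertex, keeping the partial colouring valid. Alice must colour each vertex from its list. Bob may use any colour at all, and may also pass. Alice wins if every vertex gets coloured, and she loses if she is unable to move before then.

\begin{thm}
\label{General}
Let $F$ be a forest with lists $L$ and tolerances $t$, such that
$$t(v)\geq\min\{2,\floor{\tfrac12\deg(v)}\}$$
for every vertex $v$. Then Alice wins the $(L,t)$-game on $F$, whichever player starts.
\end{thm}

Raising a tolerance gives extra moves to Bob as well as to Alice, so it is not enough to treat the smallest permitted $t$.

\begin{proof}[Proof of Theorem~\ref{Forests}]
Let $L(v):=\{1,2,3\}$ and $t(v):=\floor{\frac12\deg(v)}$ for each vertex $v$, and let Alice use the strategy from Theorem~\ref{General}. Every move in the majority colouring game is permitted to Bob in the $(L,t)$-game, and all of Alice's moves use colours from $\{1,2,3\}$. Bob is never without a move while some vertex is uncoloured, since he could make the move that Alice would make if he passed. So every vertex gets coloured.
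\end{proof}

Similarly, Alice wins the list version of the majority colouring game on a forest whenever every list has size at least 3.

\section{Good Positions}
\label{Good}

Fix $F$, $L$ and $t$ as in Theorem~\ref{General}, and root each component of $F$ at a vertex of degree at most 1. A vertex is \emph{big} if its degree is at least 4, and is \emph{small} otherwise. We use the following facts without further comment:
\begin{itemize}
\item every small vertex has at most two children;
\item every big vertex $v$ has a parent, and satisfies $t(v)\geq 2$;
\item every vertex $v$ with both a parent and a child satisfies $t(v)\geq 1$.
\end{itemize}

During the game Alice \emph{marks} some uncoloured vertices. The marks do not affect the rules, and a mark is erased when its vertex is coloured. A \emph{position} is a valid partial colouring together with a set of marked vertices. A vertex is \emph{active} if it is coloured or marked.

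An uncoloured vertex $v$ is \emph{exposed} if it has a coloured parent and a full child whose colours are two distinct members of $L(v)$. For a coloured vertex $w$, let $e(w)$ be the number of exposed children of $w$. Bob might later force an exposed child of $w$ to take the colour of $w$, so Alice reserves one unit of the tolerance of $w$ for each such child. A position is \emph{good} if the following conditions hold.
\begin{enumerate}[(G1)]
\item Every marked vertex has a big parent.
\item Every uncoloured big vertex has at most one active child, and is marked if it has one.
\item Every uncoloured vertex has at most one full child, and is marked if it has one.
\item Every coloured vertex $w$ with $e(w)\geq 1$ satisfies $s(w)+e(w)\leq t(w)$, and this inequality is strict if the parent of $w$ is uncoloured.
\end{enumerate}
By (G3) and (G1), an exposed vertex in a good position is marked and has a big parent.

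Bob's move may destroy these conditions, but Alice will be able to confine the damage to one vertex. Let $z$ be an uncoloured vertex, and let $w$ be the parent of $z$ if there is one. A position is \emph{ready at $z$} if the following conditions hold.
\begin{enumerate}[(R1)]
\item Condition (G1) holds, conditions (G2) and (G3) hold at every uncoloured vertex other than $z$, and (G4) holds provided that $z$ is not counted in $e(w)$.
\item The vertex $z$ has at most two active children.
\item If $w$ is uncoloured, then $z$ has a child. If $w$ is uncoloured and big, then $z$ is marked.
\item If $w$ is coloured, and $L(z)$ consists of the colour of $w$ and the colours of two full children of $z$, then (G4) holds at $w$ even when $z$ is counted in $e(w)$.
\end{enumerate}

\begin{lem}
\label{Free}
Every good position that has an uncoloured vertex is ready at some vertex.
\end{lem}

\begin{proof}
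Let $z$ be an uncoloured vertex at minimum distance from the root of its component. Then (R1) follows from goodness, and (R2) follows from (G2) if $z$ is big and is automatic if $z$ is small. Condition (R3) is vacuous by the choice of $z$, and (R4) is vacuous by (G3).
\end{proof}

\begin{lem}
\label{Colour}
If a position is ready at $z$, then $z$ can be given a colour from $L(z)$ so that the result is a good position.
\end{lem}

\begin{proof}
Let $w$ be the parent of $z$ if there is one. Whichever colour we choose, (G1) is preserved. Also (G2) holds afterwards, since if $w$ is uncoloured and big then $z$ is already active by (R3).

In each case below we choose a colour $f\in L(z)$ so that the colouring remains valid and no uncoloured vertex gains a full child. Then (G3) holds afterwards, and only children of $z$ can become exposed. A child of $z$ that becomes exposed is marked by (G3), which implies that $z$ is big by (G1). It will remain to check (G4) at $z$ and at the neighbours of $z$ that have colour $f$.

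\medskip
\emph{Case 1: $w$ exists and is uncoloured.} We claim that some $f\in L(z)$ appears on no child of $z$ and exposes at most one child of $z$. If $z$ has a coloured child, then by (R2) it has at most one marked child, and we take any $f\in L(z)$ that differs from the colours of its at most two coloured children. Now assume that $z$ has no coloured child. Each marked child $u$ of $z$ has at most one full child. So $u$ can be exposed by at most two choices of $f$, since the colour of that full child must lie in $L(u)$, and $f$ must be one of the other two members of $L(u)$. There are at most two marked children and three choices of $f$, so some choice does not expose two children. This proves the claim.

Colour $z$ with $f$. No neighbour of $z$ has colour $f$, and $t(z)\geq 1$ by (R3). Thus the colouring is valid and no vertex becomes full. If $e(z)\geq 1$, then $z$ is big and $s(z)+e(z)=1<t(z)$. Hence (G4) holds.

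\medskip
From now on, either $z$ is a root or $w$ is coloured. Let $B$ be the set of colours that appear on a full child of $z$ or on more than $t(z)$ children of $z$. By (R2), $|B|\leq 2$. If $|B|=2$, then $z$ has exactly two coloured children and their colours are distinct. In that case $z$ is not a root, so $t(z)\geq 1$, and both children are full.

\medskip
\emph{Case 2: some $f\in L(z)\setminus B$ does not appear on $w$.} (This always happens if $z$ is a root.) Colour $z$ with $f$. The colouring is valid by the definition of $B$. Only $z$ and its children can become full, and none of them has an uncoloured parent.

If $e(z)\geq 1$, then $z$ is big. Each of its at most two active children contributes at most 1 to $s(z)+e(z)$, and its other neighbours contribute nothing. So $s(z)+e(z)\leq 2\leq t(z)$, as required, since $w$ is coloured. Now let $u$ be a child of $z$ with colour $f$ and with $e(u)\geq 1$. Before the move, the parent of $u$ was uncoloured, so $s(u)+e(u)<t(u)$. The move increases $s(u)$ by 1 and colours the parent of $u$. Hence (G4) holds at $u$.

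\medskip
\emph{Case 3: neither of the above.} Then $L(z)$ consists of the colour $f$ of $w$ and the colours of two full children of $z$. In particular, $z$ is exposed. By (R4) we have $s(w)+e(w)\leq t(w)$ with $z$ counted in $e(w)$, so $w$ is not full. Moreover, $w$ is the only neighbour of $z$ with colour $f$, and $t(z)\geq 1$. So colouring $z$ with $f$ preserves validity.

This move increases $s(w)$ by 1 and decreases $e(w)$ by 1. Thus we still have $s(w)+e(w)\leq t(w)$, with strict inequality if the parent of $w$ is uncoloured. So (G4) holds at $w$, and $w$ does not become full unless its parent is coloured. The only other vertex that can become full is $z$, whose parent is coloured. Finally, $e(z)=0$, since both active children of $z$ are coloured. Hence (G4) holds at $z$.
\end{proof}

\section{Alice's Reply}
\label{Reply}

We now show how Alice uses the marks to find the vertex $z$.

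\begin{lem}
\label{Answer}
Suppose that Bob colours a vertex in a good position, and that some vertex remains uncoloured. Then Alice can add marks so that the position is ready at some vertex.
\end{lem}

\begin{proof}
Say Bob colours $x$, and let $y$ be the parent of $x$ if there is one. We first list the effects of this move. The only vertex that can become active is $x$. The only vertices that can become full are $x$, the children of $x$, and $y$. Thus at most one uncoloured vertex gains a full child: this can only be $y$ if $y$ is uncoloured, and can only be the parent of $y$ if $y$ is coloured. That vertex gains just one full child. Apart from that vertex, only children of $x$ can become exposed.

Next we check that (G4) holds at $x$ and at its coloured children. Suppose that a child $u$ of $x$ is now exposed. The full child of $u$ was already full, so $u$ is marked by (G3). Hence $x$ is big by (G1), and $u$ is the only active child of $x$ by (G2). Therefore $e(x)=1$ and $s(x)\leq 1$, and $s(x)=0$ if $y$ is uncoloured. Since $t(x)\geq 2$, condition (G4) holds at $x$. If $u$ is a coloured child of $x$ with $e(u)\geq 1$, then the inequality in (G4) was strict before the move. The move increases $s(u)$ by at most 1, leaves $e(u)$ unchanged, and colours the parent of $u$. So (G4) holds at $u$.

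\medskip
\emph{Case 1: $y$ is coloured and now has an exposed child $z$.} The move did not affect $z$ or its children, so $z$ was already exposed. If the parent of $y$ is uncoloured, then (G4) gives $s(y)\leq t(y)-2$ before the move, so $y$ has not become full. Hence no uncoloured vertex has gained a full child or an active child, and (G1)--(G3) still hold. The move increased $s(y)$ by at most 1 and did not increase $e(y)$. So (G4) holds if $z$ is not counted in $e(y)$. This proves (R1). Condition (R2) follows from (G2) if $z$ is big and is automatic otherwise, while (R3) and (R4) are vacuous. Thus the position is ready at $z$.

\medskip
\emph{Case 2: either $x$ is a root, or $y$ is coloured and has no exposed child; and in addition, no uncoloured vertex has gained a full child.} Then the position is still good, and we apply Lemma~\ref{Free}.

\medskip
\emph{Case 3: neither of the above.} There are two possibilities. If $y$ is uncoloured, let $v_0:=y$. Otherwise $y$ is coloured, has no exposed child, has just become full, and has an uncoloured parent; let $v_0$ be this parent. Either way, $v_0$ has gained at most one active child and at most one full child. Conditions (G2) and (G3) hold at every other uncoloured vertex, and (G4) holds provided that $v_0$ is not counted as exposed.

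Alice now climbs towards the root. For $i=0,1,2,\dots$, if $v_i$ is unmarked and has a parent that is uncoloured and big, then she marks $v_i$ and defines $v_{i+1}$ to be its parent. Otherwise she stops. Say she stops at $z:=v_m$. We show that the position is ready at $z$.

For $1\leq i\leq m$, the vertex $v_i$ has gained exactly one active child, namely $v_{i-1}$, and has gained no full child. Consider $i<m$. Before Bob's move $v_i$ was unmarked, so it had no full child by (G3), and if $v_i$ is big then it had no active child by (G2). So $v_i$ now has at most one full child, and has at most one active child if it is big. It is now marked and has a big parent. Thus (G1)--(G3) hold at $v_i$. If $m\geq 1$, then $v_0$ has an uncoloured parent and so is not exposed, while if $m=0$ then $v_0=z$. Marks have no effect on (G4). This proves (R1).

If $z$ is big, then it had at most one active child and has gained at most one more, so (R2) holds. By construction $z$ has a child, and if its parent is uncoloured and big then Alice stopped because $z$ was marked. So (R3) holds.

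Finally, suppose that $z$ has a coloured parent $w$, and that $L(z)$ consists of the colour of $w$ and the colours of two full children of $z$. By (G3), $z$ had at most one full child before Bob's move. Hence $z=v_0$, and one of these two children was already full. So $z$ was exposed before Bob's move, and was counted in $e(w)$ at that time. Since $x$ is a child or grandchild of $z$, the move changed neither $s(w)$ nor $e(w)$, and did not colour the parent of $w$. So (G4) still holds at $w$ with $z$ counted, which proves (R4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
The position with no coloured or marked vertices is good. We may assume that Bob starts, since he is allowed to pass. Suppose that Bob is to move in a good position, and that some vertex is uncoloured after his turn. By Lemma~\ref{Free} if he passes, and by Lemma~\ref{Answer} otherwise, Alice can add marks so that the position is ready at some vertex $z$. By Lemma~\ref{Colour}, she can colour $z$ from $L(z)$ and return to a good position. By induction, Alice has a move at each of her turns until every vertex is coloured.
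\end{proof}

\section{Open Problems}

Theorem~\ref{Forests} and the example in Section~\ref{Intro} show that the maximum of $\mu_g$ over all forests is 3. We close with some questions that our argument does not answer.

\begin{enumerate}

\item Is there a constant $\beta<\frac12$ such that Alice wins with three colours on every forest, when each vertex $v$ has tolerance $\floor{\beta\deg(v)}$? Our proof needs tolerance at least 1 at degree 2, and at least 2 at degree 4, and both requirements fail for $\beta<\frac12$.

\item Does Alice win with three colours on every forest when the leaves have tolerance 0 and all other vertices have tolerance 1?

\item Is $\mu_g(G)\leq 3$ whenever the vertices of degree at least 3 in $G$ induce a forest? This would be a common generalisation of the bound in Theorem~\ref{Forests} and the result of \cite{CNSS} on subdivisions.

\item What is the maximum of $\mu_g$ over outerplanar graphs, or over planar graphs? In each case, is it smaller than the maximum of the game colouring number, as it is for forests?

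\item Can one decide in polynomial time whether a given forest $F$ has $\mu_g(F)=2$?

\end{enumerate}

\end{document}
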